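\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp co-Lipschitz constants]{Sharp co-Lipschitz constants and the Heinz inequality for harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C55, Secondary 30C62, 31A05}

\begin{abstract}
Kalaj showed that a $K$-quasiconformal harmonic mapping onto a $C^{2,\alpha}$ Jordan domain is co-Lipschitz, and this is now known for Dini-smooth domains. We find how the constant depends on $K$. For a $C^{1,\alpha}$ target, $0<\alpha\le1$, it is at least $cK^{-2-1/(2\alpha)}$, and the exponent is optimal. A corresponding bound holds for every Dini modulus. For each $C^{1,1}$ target and almost every base point the best constant has order $K^{-1}$, $K^{-2}$ or $K^{-5/2}$, according as the target is convex, starlike but not convex, or not starlike. We also answer Kalaj's question on the Heinz inequality: it holds for a Jordan domain only if the domain is convex.
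\end{abstract}
\maketitle

\section{Introduction and notation}

We write $\U$ for the unit disk, $S^1$ for its boundary, $D(w,r)$ for an open disk and $P[\,\cdot\,]$ for the Poisson integral. For a mapping $f=u+iv$ with differential $\nabla f$, put
$$|\nabla f|=|f_z|+|f_{\bar z}|,\qquad l(\nabla f)=\bigl||f_z|-|f_{\bar z}|\bigr|,\qquad J_f=|f_z|^2-|f_{\bar z}|^2 .$$
A univalent harmonic mapping has $J_f\ne0$ (Lewy \cite{Le}). It is \emph{$K$-quasiconformal} ($K$-q.c.) if $J_f>0$ and $|\nabla f|\le K\,l(\nabla f)$.

A \emph{Dini modulus} is a continuous, increasing, concave function $\sigma$ on $[0,\infty)$ with $\sigma(0)=0$ and
$$I(s):=\int_0^s\sigma(t)\frac{dt}{t}<\infty .$$
Let $\Omega$ be a Jordan domain whose boundary has a positively oriented arc length parametrization $\gamma$. We call $\Omega$ a $C^{1,\sigma}$ domain if $|\gamma'(t)-\gamma'(t')|\le M\sigma(|t-t'|)$ for some $M$, and \emph{Dini-smooth} if this holds for some Dini modulus. The choice $\sigma(t)=t^\alpha$, $0<\alpha\le 1$, gives the $C^{1,\alpha}$ domains. The inner unit normal at $q\in\partial\Omega$ is $n(q)$, and $d(w)=\operatorname{dist}(w,\partial\Omega)$. The domain is \emph{strictly starlike} with respect to $a\in\Omega$ if $\langle a-q,n(q)\rangle>0$ for all $q\in\partial\Omega$.

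Let $\cF(\Omega,a)$ be the set of sense-preserving harmonic diffeomorphisms $f$ of $\U$ onto $\Omega$ with $f(0)=a$, and let $\cF_K(\Omega,a)$ consist of its $K$-q.c. members. We study the best co-Lipschitz constant of this class,
$$m(K)=m(K,\Omega,a):=\inf\left\{\frac{|f(z_1)-f(z_2)|}{|z_1-z_2|}: f\in\cF_K(\Omega,a),\ z_1\ne z_2\right\}.$$
It is a nonincreasing function of $K$. The letters $c$ and $C$ denote positive constants which may depend on the domains, the base points and $\sigma$, but never on $f$ or $K$. We write $x\asymp y$ if $cy\le x\le Cy$.

\section{Background and statement of the main result}

Heinz \cite{He} proved that a harmonic diffeomorphism of $\U$ onto itself which fixes the origin satisfies $|f_z|^2+|f_{\bar z}|^2\ge\pi^{-2}$. Martio \cite{Ma} deduced that q.c. harmonic self-mappings of $\U$ are co-Lipschitz. Pavlovi\'c \cite{Pa} showed that they are bi-Lipschitz, and Partyka and Sakan \cite{PS} gave explicit constants. Kalaj \cite{K03} carried the Heinz inequality over to convex targets, for which one thus has $m(K)\ge c/K$. He also proved that q.c. harmonic mappings are Lipschitz between $C^{1,\alpha}$ domains \cite{K08} and between Dini-smooth domains \cite{K15}, convex or not.

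The first co-Lipschitz estimate for non-convex targets is the main theorem of \cite{K09}: a q.c. harmonic mapping of a $C^{1,\alpha}$ Jordan domain onto a $C^{2,\alpha}$ Jordan domain is bi-Lipschitz. The assumption on the target was lowered to $C^{1,1}$ by Kalaj \cite{K11}, to $C^{1,\alpha}$ by Bo\v zin and Mateljevi\'c \cite{BM}, and recently to Dini smoothness by Kalaj and Zhong \cite{KZ}. These theorems do not determine the size of the constant. The lower bound computed in \cite{K09} contains the factor $\exp(-16^K)$, and the one in \cite{K11} comes from a compactness argument. For mappings that are not quasiconformal, the closing remarks of \cite{K09} ask whether $|\nabla f|$ has a positive lower bound, depending on the target, when the target is any smooth Jordan domain. A positive answer would give $m(K)\ge c/K$ for all such targets.

Our main theorem is the following quantitative form of these results.

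\begin{theorem}[The main theorem]\label{main}
Let $\sigma$ be a Dini modulus. Let $f$ be a $K$-q.c. harmonic mapping of a Dini-smooth Jordan domain $\Omega_1$ onto a $C^{1,\sigma}$ Jordan domain $\Omega$, with $f(b)=a$. Then for $z_1,z_2\in\Omega_1$
\begin{equation}\label{dini}
|f(z_1)-f(z_2)|\ge\frac{c}{K^2}\exp\left(-\int_0^1\min\Bigl\{\frac12,\,AK\sigma(t)\Bigr\}\frac{dt}t\right)|z_1-z_2|,
\end{equation}
where $A=A(\Omega,\sigma)$ and $c=c(\Omega_1,\Omega,\sigma,a,b)>0$. In particular, if $\Omega$ is a $C^{1,\alpha}$ domain, $0<\alpha\le1$, then
\begin{equation}\label{holder}
|f(z_1)-f(z_2)|\ge c\,K^{-2-\frac1{2\alpha}}\,|z_1-z_2| .
\end{equation}
\end{theorem}

The order of \eqref{holder} is exact for every $\alpha$, and the logarithm of the constant in \eqref{dini} has the right order for every $\sigma$:

\begin{theorem}\label{sharp}
For every Dini modulus $\sigma$ there are a $C^{1,\sigma}$ Jordan domain $\Omega$ and a point $a\in\Omega$ such that
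\begin{equation}\label{diniup}
m(K)\le\frac C{K^2}\exp\left(-\frac1{80}\int_0^1\min\{1,K\sigma(t)\}\frac{dt}t\right),\qquad K\ge1 .
\end{equation}
If $\sigma(t)=t^\alpha$, then $m(K)\asymp K^{-2-1/(2\alpha)}$ for this pair $(\Omega,a)$.
\end{theorem}

For the targets of \cite{K09} and \cite{K11} the order can be found for each individual domain.

\begin{theorem}\label{three}
Let $\Omega$ be a $C^{1,1}$ Jordan domain. Let $E$ be the union of the tangent lines at those points $\gamma(t)$ where $\gamma''(t)$ vanishes or does not exist. Then $E$ has zero area, and for $a\in\Omega$ the following hold.
\begin{enumerate}
\item[(a)] If $\Omega$ is convex, then $m(K)\asymp K^{-1}$.
\item[(b)] If $\Omega$ is not convex but is strictly starlike with respect to $a$, then $m(K)\asymp K^{-2}$.
\item[(c)] If $\Omega$ is not strictly starlike with respect to $a$, and $a\notin E$, then $m(K)\asymp K^{-5/2}$.
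\end{enumerate}
\end{theorem}

So the question from \cite{K09} has a negative answer. In fact the Heinz inequality fails in every non-convex Jordan domain, smooth or not, even if the constant may depend on the mapping.

\begin{theorem}\label{heinz}
Let $\Omega$ be a non-convex Jordan domain and $a\in\Omega$. There is $f\in\cF(\Omega,a)$ which extends to a homeomorphism of $\overline\U$ onto $\overline\Omega$ and satisfies
$$\liminf_{r\to1-}|\nabla f(r)|=0 .$$
Hence, in view of \cite{K03}, a Jordan domain is convex if and only if $\inf_\U|\nabla f|>0$ for every harmonic diffeomorphism $f$ of $\U$ onto it.
\end{theorem}

\section{The proof of the main theorem}

The proof combines two estimates. Lemma~\ref{linear} is a weak substitute for the Heinz inequality and does not involve $K$. Lemma~\ref{hopf} is a Hopf lemma in a boundary layer whose width is adapted to $K$. We first recall some known facts.

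\begin{proposition}[Kellogg, Warschawski; {\cite[Theorems 3.5 and 3.6]{Po}}]\label{kw}
A conformal mapping of $\U$ onto a Dini-smooth Jordan domain belongs to $C^1(\overline\U)$, and its derivative has no zeros in $\overline\U$. In particular it is bi-Lipschitz. For a $C^{1,\alpha}$ domain, $0<\alpha<1$, it belongs to $C^{1,\alpha}(\overline\U)$.
\end{proposition}

\begin{proposition}[Clunie and Sheil-Small \cite{CS}; see also \cite{Du}]\label{css}
The univalent harmonic mappings $g$ of $\U$ with $g(0)=0$ and $\nabla g(0)=\mathrm{Id}$ form a locally uniformly bounded family, and $g(\U)\supset D(0,1/16)$ for each of them.
\end{proposition}

Let $f\in\cF(\Omega,a)$ and $\phi_z(\zeta)=(\zeta+z)/(1+\bar z\zeta)$. Applying Proposition~\ref{css} to $[(1-|z|^2)\nabla f(z)]^{-1}(f\circ\phi_z-f(z))$ gives
\begin{gather}
f(z)+\nabla f(z)\xi\in\Omega\quad\text{if }|\xi|<(1-|z|^2)/16,\label{koebe}\\
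|f(\phi_z(\zeta))-f(z)|\le C(1-|z|^2)|\nabla f(z)|\quad\text{if }|\zeta|\le3/4.\label{growth}
\end{gather}
We also have the familiar inequalities
\begin{equation}\label{grad}
\frac{d(f(z))}{\pi}\le(1-|z|^2)|\nabla f(z)|\le C .
\end{equation}
The right one holds because $f$ is bounded. For the left one, map $\U$ conformally onto $f^{-1}\bigl(D(f(z),d(f(z)))\bigr)$ by $\eta$ with $\eta(0)=z$. Then apply the Heinz inequality to $(f\circ\eta-f(z))/d(f(z))$ and use $|\eta'(0)|\le1-|z|^2$.

Any two points $w_1,w_2$ of a $C^1$ Jordan domain are joined in it by a curve of length at most $C|w_1-w_2|$. For such a domain, integrating $|\nabla f^{-1}|\le K/|\nabla f|$ along this curve and using \eqref{grad} shows that
\begin{equation}\label{reduce}
m(K)\ge\frac cK\,\inf\left\{\frac{d(f(z))}{1-|z|}: f\in\cF_K(\Omega,a),\ z\in\U\right\}.
\end{equation}

The next proof uses a local version of the shear construction of \cite{CS} and the length--area method.

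\begin{lemma}\label{linear}
If $\Omega$ is a $C^1$ Jordan domain, then $|\nabla f(z)|\ge c(1-|z|)$ for all $f\in\cF(\Omega,a)$ and $z\in\U$.
\end{lemma}

\begin{proof}
Let $q\in\partial\Omega$. The critical values of the $C^1$ function $\arg(\gamma(t)-q)$, defined where $\gamma(t)\ne q$, have measure zero. Hence there is a segment $(q,q')\subset\Omega$, with $q'\in\partial\Omega$, which is transversal to $\partial\Omega$ at both ends and whose line misses $a$. After a rigid motion this line is $u=0$. For small $\delta$, the component of $\Omega\cap\{|u|<\delta\}$ containing the segment has the form
$$Q=\{u+iv:|u|<\delta,\ g_1(u)<v<g_2(u)\},$$
and $a\notin Q$. Finitely many of the sets $Q\cap\{|u|<\delta/2\}$, each in its own coordinates, cover $\{w\in\Omega:d(w)<\delta_1\}$ for some $\delta_1>0$. They do not depend on $f$. If $d(f(z))\ge\delta_1$, the lemma follows from \eqref{grad}. So assume that $f(z)\in Q\cap\{|u|<\delta/2\}$ and, after a rotation of $\U$, that $z=x\in(0,1)$.

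Let $F$ be analytic in $\U$ with $\Re F=\Re f$, and put $V=f^{-1}(Q)$. Each level set of $\Re F$ in $V$ is the preimage of a vertical segment, hence a regular arc. Since $F'\ne0$, the function $\Im F$ is strictly monotone on this arc. Thus $F$ is univalent in the simply connected domain $V$. Let $R$ be the distance from $F(x)$ to $\partial F(V)$. The Schwarz lemma for $F^{-1}$ gives
\begin{equation}\label{R}
R\le(1-x^2)|F'(x)|\le(1-x^2)|\nabla f(x)| .
\end{equation}

Let $R<t<\delta/2$. Going from $x$ to $0$ along the radius, we leave $V$ at a point where $|\Re F|=\delta$. So there is $x_t\in[0,x]\cap V$ with $|F(x_t)-F(x)|=t$. Let $\Gamma_t$ be the component of $F(V)\cap\partial D(F(x),t)$ through $F(x_t)$. It is not a full circle, because $F(V)$ is simply connected and $t>R$. Both ends of its preimage in $V$ tend to $S^1$. Indeed, they tend to $\partial V$, while $|\Re F|=\delta$ on $\U\cap\partial V$ and $\overline{\Gamma_t}\subset\{|\Re w|<\delta\}$.

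The function $\log\frac{1+z}{1-z}$ maps $\U$ onto a strip of width $\pi$, and $[0,x]$ onto $[0,L]$, where $L=\log\frac{1+x}{1-x}$. Take the metric with density $1$ in the rectangle $(-\frac\pi2,L+\frac\pi2)\times(-\frac\pi2,\frac\pi2)$ and $0$ elsewhere. Transplant it conformally to a density $\lambda$ on $F(V)$. Then $\iint\lambda^2\le\pi(L+\pi)$. Each of the two parts into which $F(x_t)$ divides $\Gamma_t$ has $\lambda$-length at least $\pi/2$. By the Cauchy--Schwarz inequality, $\int_{\Gamma_t}\lambda^2|dw|\ge\pi/(2t)$. Integration in $t$ yields
$$\frac\pi2\log\frac\delta{2R}\le\pi(L+\pi),$$
which is trivially true if $R\ge\delta/2$. Hence $R\ge c(1-x)^2$, and \eqref{R} completes the proof.
\end{proof}

As in \cite{K09} and \cite{K11}, we now compose $f$ with a function comparable to $d$ so as to obtain a superharmonic function. We use a variant of Lieberman's regularized distance \cite{Li} in which the smoothing is done at the scale $Kd$ instead of $d$. This choice of scale is what gives the sharp exponent.

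\begin{lemma}\label{hopf}
Let $\Omega$ be a $C^{1,\sigma}$ Jordan domain. There are $A=A(\Omega,\sigma)\ge1$ and $s_0=s_0(\Omega,\sigma,a)\in(0,1]$ with the following property. Let $f\in\cF_K(\Omega,a)$, $0<s\le s_0$ and $AK\sigma(s)\le1/2$. If $\mu>0$ and $d(f(z))\ge\mu(1-|z|)^2$ in $\U$, then
$$d(f(z))\ge c\sqrt{\frac{\mu s}K}\;e^{-AKI(s)}\,(1-|z|),\qquad z\in\U .$$
\end{lemma}

\begin{proof}
Near a boundary point, in suitable coordinates, $\Omega$ is given by $v-g(u)>0$, where $g'$ has modulus of continuity $C\sigma$. Patching such functions by a smooth partition of unity, we get $\psi\in C^1(\mathbb C)$ and $\delta_0>0$ with these properties: $\Omega=\{\psi>0\}$; $\psi\asymp d$ in $\Omega$; $\nabla\psi$ has modulus of continuity $C\sigma$; and $|\nabla\psi|\ge1$ where $0<\psi<\delta_0$. Fix a smooth radial probability density $\eta$ supported in $\U$, and set
$$\Psi(w,t)=\iint\psi(w-t\xi)\,\eta(\xi)\,d\xi,\qquad t\ge0 .$$
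This averaging preserves affine functions. On $D(w,t)$, the function $\psi$ differs from its first order Taylor polynomial at $w$ by $O(t\sigma(t))$. Differentiating the kernel, we therefore find $M\ge1$ such that
\begin{equation}\label{moll}
|\nabla_w\Psi-\nabla\psi|+|\Psi_t|+t|\nabla^2\Psi|\le M\sigma(t),\qquad t>0 .
\end{equation}
Here $\nabla^2\Psi$ is the Hessian in all three variables. Put
$$A=38M,\qquad s_0=\min\{1,\delta_0/2,\psi(a)/4\},\qquad r_0=s/K .$$

For $w\in\Omega$, the function $r\mapsto r-\Psi(w,Kr)$ equals $-\psi(w)$ at $r=0$, and its derivative on $(0,r_0]$ lies in $[1/2,3/2]$. Let $\rho(w)$ be its zero in $(0,r_0)$ if there is one, and $\rho(w)=r_0$ otherwise. Then $\rho$ is continuous, it is smooth where $\rho<r_0$, and
\begin{equation}\label{rho}
0<\rho\le2\psi,\qquad \rho=r_0\ \text{ where }\psi\ge2r_0 .
\end{equation}

Let $R=\rho\circ f$. On the open set $\{R<r_0\}$ we have $R=\Psi(\Xi)$, where $\Xi=(f,KR)$. Since $\Delta f=0$,
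\begin{align*}
(1-K\Psi_t)\nabla R&=(\nabla f)^T\nabla_w\Psi,\\
(1-K\Psi_t)\Delta R&=\nabla^2\Psi(\Xi_x,\Xi_x)+\nabla^2\Psi(\Xi_y,\Xi_y).
\end{align*}
Here $|\nabla_w\Psi|\ge1/2$ by \eqref{moll} and \eqref{rho}. So the first identity gives $|\nabla f|\le K\,l(\nabla f)\le3K|\nabla R|$. The second then gives
$$|\Delta R|\le2M\frac{\sigma(KR)}{KR}\bigl(2|\nabla f|^2+K^2|\nabla R|^2\bigr)\le AK\frac{\sigma(KR)}R|\nabla R|^2 .$$
The function $\chi(r)=\int_0^re^{-AKI(Kt)}dt$ satisfies
$$\chi''(r)=-AK\frac{\sigma(Kr)}r\chi'(r),\qquad \chi(r)\le r,\qquad\chi(r_0)\ge r_0e^{-AKI(s)} .$$
Hence $\Delta\chi(R)\le0$ on $\{R<r_0\}$. At all other points the continuous function $\chi(R)$ takes its largest possible value $\chi(r_0)$. It is therefore superharmonic in the whole disk.

We may assume that $z=x\in[0,1)$. If $\psi(f(x))\ge2r_0$, the assertion follows by taking the geometric mean of $d(f(x))\ge cr_0$ and $d(f(x))\ge\mu(1-x)^2$. Otherwise let $x_0$ be the first point of $(0,x)$ with $\psi(f(x_0))=2r_0$. By hypothesis,
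\begin{equation}\label{x0}
1-x_0\le C\sqrt{r_0/\mu}.
\end{equation}
Moreover $\psi(f(0))-\psi(f(x_0))\ge\psi(a)/2$, so \eqref{grad} gives $x_0\ge c_1>0$.

The positive superharmonic function $\chi(R\circ\phi_{x_0})$ equals $\chi(r_0)$ on $[-c_1,0]$. So it is at least $\chi(r_0)$ times the harmonic measure of this segment in $\U\setminus[-c_1,0]$. At a point $\zeta\in(0,1)$ this harmonic measure is at least $c(1-\zeta)$. For $\zeta=\phi_{x_0}^{-1}(x)$ we have
$$1-\zeta=\frac{(1-x)(1+x_0)}{1-xx_0}\ge\frac{1-x}{1-x_0}.$$
Consequently, by \eqref{rho} and \eqref{x0},
$$2\psi(f(x))\ge\chi(R(x))\ge c\,r_0e^{-AKI(s)}\frac{1-x}{1-x_0}\ge c\sqrt{\mu r_0}\,e^{-AKI(s)}(1-x).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Proposition~\ref{kw} we may take $\Omega_1=\U$ and $b=0$. From \eqref{koebe} and Lemma~\ref{linear},
$$d(f(z))\ge\frac{1-|z|^2}{16}\,l(\nabla f(z))\ge\frac cK(1-|z|)^2 .$$
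Apply Lemma~\ref{hopf} with $\mu=c/K$ and with the largest $s\le s_0$ for which $AK\sigma(s)\le1/2$. By \eqref{reduce},
$$m(K)\ge\frac c{K^2}\sqrt s\,e^{-AKI(s)}=\frac{c\sqrt{s_0}}{K^2}\exp\left(-\int_0^{s_0}\min\Bigl\{\frac12,AK\sigma(t)\Bigr\}\frac{dt}t\right).$$
This proves \eqref{dini}. For $\sigma(t)=t^\alpha$ the integral in \eqref{dini} equals $(1+\log(2AK))/(2\alpha)$, which gives \eqref{holder}.
\end{proof}

\section{The sharpness of the main theorem}

In this section $\Omega$ is Dini-smooth. Call a harmonic mapping $f\in C^1(\overline\U)$ \emph{regular} if it restricts to a sense-preserving diffeomorphism of $S^1$ onto $\partial\Omega$. Then $f(e^{i\theta})=\gamma(h(\theta))$ with $h'>0$. With $T=\gamma'\circ h$, define real functions $X=h'$, $Y$ and $N$ on $S^1$ by
$$f_\theta=XT,\qquad f_r=(Y-iN)T,$$
and put $Z=X+iY$. On $S^1$ we have $J_f=XN$ and $|\nabla f|^2+l(\nabla f)^2=|Z|^2+N^2$.

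\begin{proposition}[Alessandrini and Nesi {\cite[Theorem 1.3]{AN}}]\label{an}
A regular harmonic mapping is a diffeomorphism of $\overline\U$ onto $\overline\Omega$ if and only if $J_f>0$ on $S^1$.
\end{proposition}

Consider the open set
$$\mathcal C_K=\{(Z,N):N>0,\ |Z|^2+N^2<(K+1/K)N\Re Z\}.$$
For fixed $N$, its section is the disk with diameter $(N/K,KN)$. Suppose that $(Z,N)\in\mathcal C_K$ everywhere on $S^1$. Then Proposition~\ref{an} and the maximum principle for $\overline{f_{\bar z}}/f_z$ show that $f$ is a $K$-q.c. mapping onto $\Omega$.

Our first lemma shows that the factor $1/K$ in \eqref{reduce} cannot be avoided.

\begin{lemma}\label{pinch}
If $f\in\cF_K(\Omega,a)$ is regular and $K'>K$, then $m(K')\le\min_{S^1}N/K'$.
\end{lemma}

\begin{proof}
The values of $(Z,N)$ form a compact subset of $\mathcal C_{K'}$. We may assume that $N$ is smallest at $\theta=0$. Let $(Z_0,N_0)$ be the value there, and fix a real $Z_1\in(N_0/K',K'N_0)$. Let $\beta$ map $\U$ conformally onto an ellipse with major axis $[0,1]$, with $\beta(-1)=0$ and $\beta(1)=1$. If the ellipse is thin enough, then
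\begin{equation}\label{ellipse}
(Z_0+(Z_1-Z_0)\beta(z),N_0)\in\mathcal C_{K'},\qquad z\in\overline\U .
\end{equation}
For $0<\tau<1$ put
$$B_\tau=(Z_1-Z_0)\bigl(\beta\circ\phi_{-\tau}-\beta(-\tau)\bigr),\qquad h_\tau(\theta)=h(\theta)+\int_0^\theta\Re B_\tau(e^{it})\,dt .$$
Since $B_\tau(0)=0$, the function $h_\tau-h$ is periodic. Let $f_\tau=P[\gamma\circ h_\tau]$ and $T_\tau=\gamma'\circ h_\tau$. The $B_\tau$ are uniformly bounded, and as $\tau\to1$ they tend to $0$ uniformly outside any neighborhood of $1$. Hence $f_\tau\to f$ and $T_\tau\to T$ uniformly. Also $T$ and the $T_\tau$ have a common Dini modulus of continuity.

Let $H$ be the conjugation operator on $S^1$, so that $f_r=Hf_\theta$ and $H\Re B_\tau=\Im B_\tau$. If $g$ is Dini continuous and $\varphi$ is continuous, then
\begin{equation}\label{comm}
\bigl(H(g\varphi)-gH\varphi\bigr)(\theta)=\frac1{2\pi}\int_{-\pi}^\pi\bigl(g(\theta-t)-g(\theta)\bigr)\varphi(\theta-t)\cot\frac t2\,dt
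\end{equation}
is continuous. Apply this to both terms of
$$\partial_\theta f_\tau=(T_\tau\overline T)\,f_\theta+T_\tau\Re B_\tau .$$
For each of them \eqref{comm} tends to $0$ uniformly as $\tau\to1$. Indeed, the integral over $|t|<\varepsilon$ is small with $\varepsilon$, uniformly in $\tau$, by the Dini condition. The rest tends to $0$ because $T_\tau\overline T\to1$ uniformly and $B_\tau\to0$ in $L^1(S^1)$. So $f_\tau\in C^1(\overline\U)$, and uniformly on $S^1$
$$\partial_rf_\tau=(Y+\Im B_\tau-iN)T_\tau+o(1).$$
In other words, $Z_\tau=Z+B_\tau+o(1)$ and $N_\tau=N+o(1)$.

Let $\tau$ be close to $1$. On a small fixed arc about $\theta=0$, the pair $(Z_\tau,N_\tau)$ is close to the compact set in \eqref{ellipse}. Off this arc it is close to $(Z,N)$. Thus it lies in $\mathcal C_{K'}$ everywhere. In particular $h_\tau'>0$, and $f_\tau$ is a regular $K'$-q.c. mapping onto $\Omega$. The points $z_\tau=f_\tau^{-1}(a)$ tend to $0$, and $f_\tau\circ\phi_{z_\tau}\in\cF_{K'}(\Omega,a)$. Taking difference quotients along $S^1$ we obtain
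$$m(K')\le\frac{1+|z_\tau|}{1-|z_\tau|}\,h_\tau'(0)\longrightarrow Z_1 .$$
It remains to let $Z_1\to N_0/K'$.
\end{proof}

We now give two ways of making $N$ small. The first deforms the Riemann mapping into a non-univalent Poisson integral; that such integrals exist for every non-convex target is due to Choquet \cite{Ch}. Since $m$ is nonincreasing, it suffices in both lemmas to consider large $K$.

\begin{lemma}\label{nonconvex}
If $\Omega$ is a non-convex $C^{1,1}$ Jordan domain, then $m(K)\le CK^{-2}$ for every $a\in\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma\circ h_0$ be the boundary function of a conformal mapping onto $\Omega$. There are two points of $\partial\Omega$ whose midpoint lies outside $\overline\Omega$. Choose a smooth $h_1$ with $h_1'>0$ such that $\gamma\circ h_1$ parametrizes $\partial\Omega$ and spends almost half of its time close to each of these points. Then $P[\gamma\circ h_1](0)\notin\overline\Omega$.

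Put $h_t=(1-t)h_0+th_1$ and $f_t=P[\gamma\circ h_t]$ for $0\le t\le1$. By Proposition~\ref{kw} and Privalov's theorem on conjugate functions, the $f_t$ are bounded in $C^{1,1/2}(\overline\U)$. So they are regular and depend continuously on $t$ in $C^1(\overline\U)$. Choose $L$ and $c_1>0$ such that $|\nabla f_t|\le L$ and $h_t'\ge c_1$ for all $t$.

The minimum of $N$ is positive for $f_0$. By Proposition~\ref{an} it is not positive for $f_1$. Hence, for large $K$, it equals $L^2/(c_1K)$ for some $f_t$. Then $|\nabla f_t|^2\le KJ_{f_t}$ on $S^1$, so $f_t$ is a $K$-q.c. mapping onto $\Omega$. The point $z_t=f_t^{-1}(a)$ satisfies $1-|z_t|\ge d(a)/L$. Therefore $f_t\circ\phi_{z_t}\in\cF_K(\Omega,a)$ has $\min N\le C/K$. Lemma~\ref{pinch} gives $m(2K)\le CK^{-2}$.
\end{proof}

\begin{lemma}\label{stretch}
Suppose that $0\in\partial\Omega$, that $a$ is real with $[a,0)\subset\Omega$, and that
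$$\{w=u+iv:|w|<3\delta,\ v>-|u|\sigma(|u|)\}\subset\Omega$$
for some $\delta>0$ and some Dini modulus $\sigma$. Then \eqref{diniup} holds. If $\sigma(t)=\kappa t^\alpha$, then $m(K)\le CK^{-2-1/(2\alpha)}$.
\end{lemma}

\begin{proof}
We may assume that $\delta<\min\{1,|a|/3\}$. Let $L_K(u+iv)=u+iKv$ and $\Omega_K=L_K(\Omega)$. Then
\begin{equation}\label{incl}
\{|w|<3\delta,\ v>-K|u|\sigma(|u|)\}\subset\Omega_K .
\end{equation}
Let $\Phi$ map $\U$ conformally onto $\Omega_K$, with $\Phi(0)=a$ and $\Phi(1)=0$. The mapping $L_K^{-1}\circ\Phi$ is regular and belongs to $\cF_K(\Omega,a)$. The tangent to $\partial\Omega$ at $0$ is horizontal, so $N=|\Phi'(1)|/K$ at $\theta=0$. By Lemma~\ref{pinch},
\begin{equation}\label{mphi}
m(2K)\le|\Phi'(1)|/K^2 .
\end{equation}

The Green function $g=-\log|\Phi^{-1}|$ satisfies $g(iy)/y\to1/|\Phi'(1)|$ as $y\to0+$. Every $\Omega_K$ contains the upper half of $D(0,3\delta)$, together with a fixed thin rectangle around the segment from $a$ to $\delta a/|a|$. Comparison with the Green function of their union gives $g(i\delta/2)\ge c$.

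Let $0<y\le\delta/2$ and $x=K\sigma(y)$. Take $0<\varepsilon\le1$ and $0<k\le\varepsilon x$ with $k\varepsilon\le1/2$, and put $y_0=k\varepsilon y$. The sector
$$\Sigma=\{v>y_0-k|u|\}\cap D(iy_0,\delta)$$
lies in $\Omega_K\setminus\{a\}$ by \eqref{incl}. Indeed, $y_0-k|u|\ge0$ for $|u|\le\varepsilon y$, while concavity gives $K\sigma(|u|)\ge\varepsilon x\ge k$ for $|u|\ge\varepsilon y$. The opening of $\Sigma$ is $\Theta=\pi+2\arctan k$. The function $\xi/(1-\xi^2)$, where $\xi=((w-iy_0)/(i\delta))^{\pi/\Theta}$, maps $\Sigma$ onto the right half-plane. With $r=y-y_0$, Harnack's inequality gives
$$\frac d{dy}\log g(iy)\le\frac\pi{\Theta r}\cdot\frac{1+(r/\delta)^{2\pi/\Theta}}{1-(r/\delta)^{2\pi/\Theta}}\le\frac\pi{\Theta r}+\frac4\delta=\frac\nu y+\frac4\delta,$$
where $1/\nu=(1+\frac2\pi\arctan k)(1-k\varepsilon)$. For any measurable choice of $\varepsilon(y)$ and $k(y)$, integration yields
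\begin{equation}\label{phi}
|\Phi'(1)|\le C\exp\left(-\int_0^{\delta/2}(1-\nu)\frac{dy}y\right).
\end{equation}

First take $\varepsilon=1/8$ and $k=\min\{1,x\}/8$. Then $1/\nu\ge(1+k/2)(1-k/8)\ge1+k/4$, and so $1-\nu\ge k/5=\min\{1,x\}/40$. Now \eqref{mphi} and \eqref{phi}, with $K/2$ in place of $K$, give \eqref{diniup}.

If $\sigma(t)=\kappa t^\alpha$, keep this choice where $x<8$. Where $x\ge8$, take $\varepsilon=x^{-2/3}$ and $k=x^{1/3}$, so that $1-\nu\ge\frac12-Cx^{-1/3}$. Since $dy/y=dx/(\alpha x)$, the integral in \eqref{phi} is at least $\frac1{2\alpha}\log K-C$. This proves the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{sharp}]
Take a $C^{1,\sigma}$ Jordan domain which near $0$ is given by $v>-\int_0^{2|u|}\sigma(t)\,dt$, and take a small real $a\ne0$. Apply Lemma~\ref{stretch} and, for $\sigma(t)=t^\alpha$, also \eqref{holder}.
\end{proof}

For starlike domains the number $\mu$ in Lemma~\ref{hopf} can be chosen independently of $K$.

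\begin{lemma}\label{star}
Let $\Omega$ be a $C^{1,1}$ Jordan domain, strictly starlike with respect to $a$. Then $d(f(z))\ge c(1-|z|)^2$ for all $f\in\cF(\Omega,a)$ and $z\in\U$.
\end{lemma}

\begin{proof}
It is enough to consider $z=r\in[0,1)$. Put $\delta(r)=d(f(r))$ and $y(r)=(1-r)/(1+r)$. We show that there is $\varepsilon\in(0,d(a))$, depending only on $\Omega$ and $a$, such that
\begin{equation}\label{claim}
\delta(r)\le\varepsilon y(r)^2\quad\Longrightarrow\quad(\delta/y^2)'(r)>0 .
\end{equation}
Since $\delta/y^2$ starts at $d(a)$, it then never reaches $\varepsilon$, and the lemma follows. The constants below do not depend on $\varepsilon$.

Fix $r$ with $\delta\le\varepsilon y^2$, where $\delta=\delta(r)$ and $y=y(r)$. Choose coordinates in which the boundary point nearest to $f(r)$ is $0$ and $n(0)=i$. Write $f=u+iv$, so that $f(r)=i\delta$. Because the boundary is $C^{1,1}$, the function $d$ is $C^1$ near it and $\delta'(r)=v_x(r)$ for small $\varepsilon$. There is also an exterior tangent disk of fixed radius, whence
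\begin{equation}\label{ext}
\Im w>-C|w|^2,\qquad w\in\Omega .
\end{equation}
Strict starlikeness gives $v(0)-v(r)\ge c$ for small $\varepsilon$.

Since $J_f\ne0$, the analytic function $p=u_z/v_z$ takes no real values. The Schwarz--Pick lemma gives $|p'/p|\le2/(1-|z|^2)$, so $|p(r)|\le|p(t)|\,y(t)/y$ for $0\le t\le r$. By \eqref{grad},
$$|\nabla v(t)|=\frac{|\nabla u(t)|}{|p(t)|}\le\frac C{y|p(r)|},\qquad0\le t\le r .$$
Integrating over $[0,r]$ we find $|p(r)|\le C/y$. Thus
\begin{equation}\label{uv}
|\nabla f(r)|\le C|\nabla v(r)|/y .
\end{equation}

Suppose that $(1-r^2)|\nabla v(r)|>32\delta$. Apply \eqref{koebe} with $\xi=-2\delta\nabla v(r)/|\nabla v(r)|^2$. By \eqref{uv} we obtain a point $w\in\Omega$ with $\Im w=-\delta$ and $|w|\le C\delta/y$. Then \eqref{ext} gives $\delta<C\delta^2/y^2\le C\varepsilon\delta$, which is false for small $\varepsilon$.

Hence $(1-r^2)|\nabla v(r)|\le32\delta$. By \eqref{uv} and \eqref{growth}, $|f\circ\phi_r|\le C\delta/y$ in $D(0,3/4)$. By \eqref{ext}, the harmonic function $v\circ\phi_r+C\varepsilon\delta$ is positive there. For small $\varepsilon$, Harnack's inequality now gives
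$$(1-r^2)|\delta'(r)|\le(1-r^2)|\nabla v(r)|\le\tfrac83(1+C\varepsilon)\delta<4\delta .$$
As $(\log y^{-2})'=4/(1-r^2)$, this proves \eqref{claim}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{three}]
The mapping $(t,\lambda)\mapsto\gamma(t)+\lambda\gamma'(t)$ is locally Lipschitz, and its Jacobian has modulus $|\lambda\gamma''(t)|$ almost everywhere. By the area formula, $E$ has zero area.

(a) The lower bound follows from the Heinz inequality for convex domains \cite{K03}. The upper bound is Lemma~\ref{pinch} applied to a conformal mapping.

(b) The upper bound is Lemma~\ref{nonconvex}. By Lemma~\ref{star} we can apply Lemma~\ref{hopf} with $\sigma(t)=t$, $\mu=c$ and $s=s_0/(2AK)$. This gives $d(f(z))\ge c(1-|z|)/K$, and \eqref{reduce} gives the lower bound.

(c) The lower bound is \eqref{holder}. Suppose that every ray from $a$ is transversal to $\partial\Omega$ at the first point $q$ where it meets $\partial\Omega$. Then $\langle a-q,n(q)\rangle>0$, and $q$ depends continuously on the direction of the ray. We get a continuous injection of a circle into $\partial\Omega$, which must be onto. So $\Omega$ would be strictly starlike with respect to $a$, contrary to the assumption.

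Hence some segment $[a,q)\subset\Omega$ is tangent to $\partial\Omega$ at $q$. Choose coordinates with $q=0$ and $n(q)=i$. Since $a\notin E$, the domain is given near $0$ by $v>-\kappa u^2+o(u^2)$ with $\kappa\ne0$. The inclusion $[a,0)\subset\Omega$ forces $\kappa>0$. Lemma~\ref{stretch} with $\sigma(t)=\kappa t/2$ gives $m(K)\le CK^{-5/2}$.
\end{proof}

\section{The Heinz inequality in non-convex domains}

In this section $\Omega$ is an arbitrary Jordan domain and $\mathbf H$ is the upper half-plane. The closure of $\mathbf H$ is taken in the Riemann sphere. We use the standard existence, extension and compactness theorems for q.c. mappings \cite{Ah,LV}. The first lemma is the mapping theorem of Hengartner and Schober \cite{HS} with a different normalization, so we include the usual fixed point argument.

\begin{lemma}\label{exist}
Let $a\in\Omega$ and $0\in\partial\Omega$. Let $\omega$ be analytic in $\mathbf H$ and continuous in $\overline{\mathbf H}$, with $\max|\omega|<1$. There is a q.c. harmonic mapping $f$ of $\mathbf H$ onto $\Omega$ with $\overline{f_{\bar z}}=\omega f_z$, $f(i)=a$ and $f(0)=0$.
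\end{lemma}

\begin{proof}
By conformal invariance we may replace $(\mathbf H,i,0)$ by $(\U,0,1)$. For a continuous $g:\overline\Omega\to\overline\U$, let $\Lambda g$ be the q.c. mapping of $\Omega$ onto $\U$ with Beltrami coefficient $-\overline{\omega\circ g}$ which sends $a$ to $0$ and $0$ to $1$. By the theorems of Mori and Carath\'eodory, the mappings $\Lambda g$ are equicontinuous on $\overline\Omega$. If $g_j\to g$ uniformly, then the mappings $\Lambda g_j\circ(\Lambda g)^{-1}$ fix $0$ and $1$, and their dilatations tend to $1$. So they tend uniformly to the identity, and $\Lambda$ is continuous.

By Schauder's theorem $\Lambda$ has a fixed point $g$. Its inverse $f$ satisfies $\overline{f_{\bar z}}=\omega f_z$. Differentiating in the sense of distributions gives $\overline{f_{z\bar z}}=\omega f_{z\bar z}$. Hence $(1-|\omega|^2)f_{z\bar z}=0$, and $f$ is harmonic.
\end{proof}

\begin{lemma}\label{concave}
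If $\Omega$ is not convex, then after a rigid motion $0\in\partial\Omega$ and $\{|w|<\delta,\ v>-\kappa u^2\}\subset\Omega$ for some $\delta,\kappa>0$.
\end{lemma}

\begin{proof}
Take two points of $\Omega$ not joined by a segment in $\Omega$, and join them in $\Omega$ by a polygonal line with as few sides as possible. Two consecutive sides span a triangle whose third side is not contained in $\Omega$. Prolonging these two sides a little, we get a closed triangle $\mathcal T$ with two sides in $\Omega$ and an interior point not in $\Omega$. Place $\mathcal T$ in $\{v\ge0\}$ with its third side on the real axis. For small $\varepsilon>0$, the maximum of $v+\varepsilon u^2$ on $\mathcal T\setminus\Omega$ is attained at an interior point $q$ of $\mathcal T$. Near $q$, all points above the parabola $v+\varepsilon u^2=\mathrm{const}$ through $q$ belong to $\Omega$. Now move $q$ to $0$ and the upward normal of the parabola at $q$ to $i$.
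\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{heinz}]
Use the coordinates of Lemma~\ref{concave}. We construct the mapping on $\mathbf H$, with a dilatation that oscillates at the origin.

\smallskip\noindent{\bf 1. The dilatation.}
Put $y_j=2^{-5^j}$ and $\zeta=-iz$, and define
$$q_j(z)=\frac{y_j\zeta}{(\zeta+y_j^3)^2},\qquad p_n=1+\sum_{j=1}^nq_j,\qquad p=\lim_{n\to\infty}p_n .$$
In $\mathbf H$ we have $\Re\zeta>0$. Since $y_j/q_j=\zeta+2y_j^3+y_j^6/\zeta$, it follows that $\Re q_j>0$. Moreover
$$|q_j(z)|\le\min\{y_j/|z|,\ |z|/y_{j+1}\}.$$
So $\Re p_n\ge1$, and the $p_n$ converge uniformly and boundedly on $\mathbf H\cap\{|z|\ge r\}$ for each $r>0$. For all $j$ and $n$,
\begin{equation}\label{p}
|p_n(z)|\le7\quad\text{if }y_j\le|z|\le2y_j,\qquad\qquad|p(iy_j^3)|\ge\frac1{4y_j^2}.
\end{equation}

\smallskip\noindent{\bf 2. The mapping.}
Let $f_n$ be given by Lemma~\ref{exist} with $\omega=(p_n-1)/(p_n+1)$. Let $\Phi$ map $\mathbf H$ conformally onto $\Omega$, with $\Phi(i)=a$ and $\Phi(0)=0$. Extend $W_n=\Phi^{-1}\circ f_n$ to the sphere by reflection. These mappings fix $0$ and $\pm i$, and they are uniformly q.c. outside each neighborhood of $0$. So a subsequence converges, locally uniformly in $\widehat{\mathbb C}\setminus\{0\}$, to a continuous injection $W$ which omits $0$.

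By \eqref{p}, the $W_n$ are uniformly q.c. on the disjoint rings $y_j<|z|<2y_j$. Hence the image of $\{y_j<|z|<1\}$ under $W_n$ has modulus at least $cj$. This image separates $W_n(\{|z|\le y_j\})$ from a continuum containing $\pm i$. Thus the spherical diameter of $W_n(\{|z|\le y_j\})$ tends to $0$ as $j\to\infty$, uniformly in $n$.

With $W(0)=0$, the limit $W$ is therefore a continuous injection of the sphere into itself, hence a homeomorphism, and it preserves $\mathbf H$. So $f=u+iv=\Phi\circ W$ is a homeomorphism of $\overline{\mathbf H}$ onto $\overline\Omega$ with $f(i)=a$ and $f(0)=0$. As a limit of the $f_n$, it is harmonic and satisfies $(p+1)\overline{f_{\bar z}}=(p-1)f_z$. This means that $u_z=ipv_z$, and so
\begin{equation}\label{ratio}
|\nabla u|=|p|\,|\nabla v| .
\end{equation}

\smallskip\noindent{\bf 3. The gradient.}
For real $x$ near $0$ we have $v(x)\le-\kappa u(x)^2$, because $f(x)\notin\Omega$. In particular the bounded function $v^+$ vanishes on the real axis near $0$. The points $z_k=f^{-1}(i/k)$ are defined for large $k$, tend to $0$, and satisfy $v(z_k)>0$. By the Poisson formula,
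$$\int_{\mathbb R}\frac{v^-(x)}{|x-z_k|^2}\,dx\le\int_{\mathbb R}\frac{v^+(x)}{|x-z_k|^2}\,dx .$$
The right side stays bounded. By Fatou's lemma $v(x)/x^2\in L^1(\mathbb R)$, and consequently $u(x)/x\in L^2(\mathbb R)$.

We now differentiate the Poisson formula. By dominated convergence,
$$2iv_z(iy)=\frac1\pi\int_{\mathbb R}\frac{v(x)\,dx}{(x-iy)^2}$$
has a finite limit as $y\to0+$. By the Cauchy--Schwarz inequality,
$$|\nabla u(iy)|\le\frac1\pi\int_{\mathbb R}\frac{|u(x)|\,dx}{x^2+y^2}=O(y^{-1/2}).$$
Then \eqref{p} and \eqref{ratio} give $|\nabla v(iy_j^3)|=O(y_j^{1/2})$. So the limit above is zero, that is, $\nabla v(iy)\to0$ as $y\to0+$. Using \eqref{p} and \eqref{ratio} once more,
$$|\nabla f(iy_j)|\le8\,|\nabla v(iy_j)|\longrightarrow0 .$$
The mapping $z\mapsto f\bigl(i\frac{1-z}{1+z}\bigr)$ has the required properties.
\end{proof}

\subsection{Remarks}
Case (c) of Theorem~\ref{three} occurs in every non-convex $C^{1,1}$ domain, because the points $a$ with $\langle a-q,n(q)\rangle<0$ for some $q$ form a non-empty open set. So the exponent $5/2$ cannot be lowered under the hypotheses of \cite{K09}, nor even for analytic boundaries. If $a\in E$ and $\Omega$ is not strictly starlike with respect to $a$, we have proved in general only that $cK^{-5/2}\le m(K)\le CK^{-2}$.

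For Dini-smooth targets no power of $K$ suffices. If $\sigma(t)=(\log(1/t))^{-\beta}$ near $0$, with $\beta>1$, then the domain of Theorem~\ref{sharp} has $\log(1/m(K))\asymp K^{1/\beta}$ for large $K$.

\end{document}
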